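\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Frequency without Interface]{Frequency without Interface: failure of the\\ Sturm--Hurwitz principle on smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nodal set, Sturm-Liouville theory, Sums of eigenfunctions, Yau's conjecture.}
\subjclass[2020]{35B05, 35P20, 58J50}

\begin{abstract} Let $d \geq 7$. We construct a smooth metric on the torus $\T^d$, arbitrarily close to the flat one, and linear combinations $f_j$ of Laplace eigenfunctions with eigenvalues in $[\lambda_j, (1+o(1))\lambda_j]$ such that
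$$ \cH^{d-1}\left\{x : f_j(x) = 0\right\} = o\big(\sqrt{\lambda_j}\big).$$
Thus the lower bound in Yau's conjecture does not extend to sums of eigenfunctions of asymptotically equal frequency. In particular, the ratio of norms in the known higher-dimensional Sturm--Hurwitz theorems cannot be removed by confining the spectrum to a window $[\lambda,(1+\delta)\lambda]$, however small $\delta$ is.
\end{abstract}

\maketitle

\section{Introduction and Results}
\subsection{Introduction.} Let $(M,g)$ be a smooth closed manifold of dimension $d$, let $-\Delta \phi_k = \lambda_k \phi_k$, and let
$$ f = \sum_{\lambda_k \geq \lambda} a_k \phi_k \not\equiv 0$$
be a real finite sum. How large does the zero set of $f$ have to be? On the circle, the Sturm--Hurwitz theorem gives at least $2\sqrt{\lambda}$ zeros, whatever the coefficients are. For a single eigenfunction in any dimension, the nodal set has measure $\gtrsim \sqrt{\lambda}$. This is the lower bound in Yau's conjecture, proved by Donnelly \& Fefferman \cite{DF} for analytic metrics and by Logunov \cite{log} for smooth ones.

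Metric Sturm--Liouville theory looks for a statement containing both results. The known estimates have the form
\begin{equation}\label{eq:known}
 \cH^{d-1}\left\{f = 0\right\} \gtrsim_{M} \sqrt{\lambda} \left( \frac{\|f\|_{L^1}}{\|f\|_{L^\infty}} \right)^{\alpha}.
\end{equation}
Up to logarithms, Steinerberger \cite{stein} obtained $\alpha = 2-1/d$, and Sagiv \& Steinerberger \cite{SS} deduced such a bound on the cube from their uncertainty principle for the Wasserstein distance. Carroll, Massaneda \& Ortega-Cerd\`a \cite{CMO} removed the logarithm, and Cavalletti \& Farinelli \cite{CF} reached $\alpha = 1$.

Some loss is necessary, because the positive part of $f$ may consist of tiny bumps \cite{SS, stein}. Such bumps, however, are built from eigenvalues much larger than $\lambda$. If all eigenvalues are comparable, then \eqref{eq:known} leaves an alternative, recorded in the survey \cite{LM}: either the zero set is large or the ratio of norms is small. This leads to the following question.
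\begin{quote}
Suppose that all the eigenfunctions in a sum oscillate at nearly the same frequency $\sqrt\lambda$. Must the zero set of the sum have measure $\gtrsim \sqrt{\lambda}$?
\end{quote}
We show that the answer is no.

\subsection{Main Results.} We write $\T^d = (\R/2\pi\mathbb{Z})^d$.

\begin{theorem} Let $d \geq 7$. Every $C^\infty$ neighborhood of the flat metric on $\T^d$ contains a smooth metric $g$ with the following property. There are $\lambda_j \to \infty$, $\delta_j \to 0$ and nonzero real functions
$$ f_j = \sum_{\lambda_j \leq \lambda \leq (1+\delta_j)\lambda_j} \phi_{j,\lambda}, \qquad -\Delta_g \phi_{j,\lambda} = \lambda\, \phi_{j,\lambda},$$
such that
$$ \cH^{d-1}\left\{x : f_j(x) = 0\right\} \leq \delta_j \sqrt{\lambda_j}\, .$$
\end{theorem}

One metric serves for the whole sequence, and the zero sets are smooth hypersurfaces. Theorem 1 comes from a statement about Schr\"odinger operators, for which the phenomenon is generic.

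\begin{theorem} For a residual set of real $\cV \in C^\infty(\T^5)$, the conclusion of Theorem~1 holds for the operator $-\Delta + \cV$ on the flat torus $\T^6 = \T^5 \times \T$.
\end{theorem}

Some perturbation of the flat metric is needed. We record the following observation for contrast and claim no novelty for it.

\begin{proposition} On the flat torus $\T^d$, every nonzero real sum $f$ of eigenfunctions with eigenvalues in $[\lambda, 4\lambda]$ satisfies $\cH^{d-1}\{f=0\} \gtrsim_d \sqrt{\lambda}$.
\end{proposition}

\subsection{Consequences and Related Results.} Since $W_1(f_+,f_-) \lesssim \lambda^{-1/2}\|f\|_{L^1}$ for sums with eigenvalues at least $\lambda$ (see \cite{CMO}), the functions in Theorem 1 satisfy
$$ W_1\big((f_j)_+, (f_j)_-\big) \cdot \cH^{d-1}\{f_j = 0\} = o\big(\|f_j\|_{L^1}\big).$$
So the ratio of norms cannot be dropped from the uncertainty principle either, even for nearly monochromatic functions. For a bounded number of terms, Decio \cite{decio} proved that the zero set is $C\lambda^{-1/2}$-dense. Our sums have a growing number of terms.

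The closest constructions are the recent counterexamples to Yau's \emph{upper} bound by OpenAI \cite{OA} and by Xu, Yau \& Zhang \cite{XYZ}. They prescribe the logarithmic amplitude of one quasimode and perturb the metric to make it an eigenfunction. We use the same type of Hessian condition, and the first two steps of Lemma 1 are a version of the corrugation in \cite[\S 2]{OA}. The use of an extra circle to produce a metric also appears in \cite{XYZ}. The waves of \S\ref{sec:waves} are standard complex WKB solutions \cite{DSZ, sjo}.

Two further ingredients are needed for a lower bound to fail. The first is an iteration that \emph{lowers} the local frequency on most of the space while keeping the spectrum in a fixed window. It repeats a superoscillation \cite{berry, KO} on many scales. The second corrects a large family of quasimodes with a \emph{single} potential. It rests on the linear independence of products of eigenfunctions, in the spirit of Colin de Verdi\`ere \cite{CdV}.

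\section{Proof of Theorem 2}

\subsection{Outline.} Fix $V_0 \in C^\infty(\T^5)$, an integer $J \geq 5$ and a small $\theta>0$. We will find $\cV$ arbitrarily close to $V_0$ in $C^{J-3}$, an arbitrarily large $N$ and a real function $f$ on $\T^6$ such that, with an absolute constant $C_0$,
\begin{equation}\label{eq:goal}
\begin{gathered}
 f \text{ has $(-\Delta+\cV)$-spectrum in } \big((1-3\theta)N^2, (1+3\theta)N^2\big),\\
 0 \text{ is a regular value of } f, \qquad \cH^5\{f=0\} < C_0 \theta N.
\end{gathered}
\end{equation}
The existence of such an $f$ is an open condition on $\cV$. Indeed, spectral projections onto bounded intervals whose endpoints are not eigenvalues depend continuously on $\cV$, and the area of a regular zero set is continuous under $C^1$ perturbations. Baire's theorem then gives Theorem 2. Adding a constant, we may assume $V_0 \geq 1$.

The idea is as follows. Consider functions of size $e^{nv}$ with eigenvalue $n^2z$. On a ball of radius $\rho$, such a function can be imitated by a sum with eigenvalues near $n^2(z+\varepsilon)$, whose terms are larger by a factor $e^{O(n\varepsilon\rho)}$. We hide the edge of this ball under a second function, which is treated in the same way on a much finer scale. One step lowers the visible value of $z$ by $\varepsilon$ on a fixed fraction of the space, and it changes $\nabla v$ by $O(\varepsilon)$. The changes of $\nabla v$ on different scales are nearly orthogonal. After $O(1/\varepsilon)$ steps, $z$ has dropped from $1$ to $0$ on most of the space, while $\nabla v$ has moved by only $O(\sqrt\varepsilon)$ in $L^2$.

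We build the exponents $v$ in \S\ref{sec:profiles}--\ref{sec:chains}, realize them by solutions in \S\ref{sec:fibre}--\ref{sec:correct}, and return to the torus in \S\ref{sec:torus}--\ref{sec:zeros}. The parameters are
$$ p = \theta^3, \qquad K = \lceil p^{-5}\rceil, \qquad \varepsilon = 1/K, \qquad b = 30\varepsilon/p, \qquad a = C_1 b,$$
where $C_1$ is a large absolute constant. Note that $a \lesssim p^4$.

\subsection{Profiles.}\label{sec:profiles} Let $\Omega \subset \R^3$ be the ball of radius $6$ about the origin, and write $A[e] = e \cdot Ae$. A \emph{profile} is a smooth function $v$ on $\R^3$ such that at each point of $\overline\Omega$ we have $|\nabla v - pe_1| < p$ and, with $\nu = \nabla v/|\nabla v|$,
\begin{equation}\label{eq:profile}
 D^2v[e] > 0 \quad \text{and} \quad D^2v[e] + D^2v[\nu] > 0 \quad \text{for some unit vector } e \perp \nu.
\end{equation}
For a ball $B$, we denote by $B/2$ the concentric ball of half the radius.

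\begin{lemma} Let $v$ be a profile and let $U \subset \Omega$ be a nonempty open set on which $|\nabla v - pe_1| < p/2$. There are profiles $v_1, v_2$, finitely many disjoint closed balls $B \subset U$ of one radius $\rho$, and quadratic polynomials $w_B$ such that, with $t = b\rho$ and absolute constants $c, C>0$:
\begin{enumerate}
\item[(a)] $v_1 - v$ and $v_2 - v - 5t$ have compact support in $U$ and gradients at most $Ca$. Their sup norms and $t$ can be made arbitrarily small.
\item[(b)] On $B$ we have $D^2w_B \geq b/\rho$, $|\nabla w_B| \geq p/4$ and $t/10 \leq w_B - v_1 \leq 3t/4$.
\item[(c)] $v_2 = v_1 + 5t$ outside the interiors of the balls $B/2$. The set $\{v_1 = v_2\}$ is null, and $|\{v_1 > v_2\}| \geq c|U|$.
\end{enumerate}
\end{lemma}

\begin{proof} \emph{Step 1.} By compactness, \eqref{eq:profile} holds with a uniform margin. Fix a large $A = A(v)$, and fill half of $U$ with finitely many disjoint closed balls $D$ that are small in terms of $v$ and $A$. Let $(\nu_0, e_0, \tau_0)$ be an orthonormal frame such that \eqref{eq:profile} holds for $\nu_0,e_0$ at the center of $D$. Add $A\sigma^2 \chi(x) \cos(\tau_0 \cdot x/\sigma)$ to $v$, where $\chi \in C_c^\infty(D;[0,1])$ equals $1$ on $D/2$.

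As $\sigma \to 0$, this term tends to $0$ in $C^1$, and its Hessian is
$$-A\chi \cos(\tau_0\cdot x/\sigma)\, \tau_0 \otimes \tau_0 + o(1).$$
Since $\nu \cdot \tau_0$ is small, \eqref{eq:profile} persists with $e \perp \nu, \tau_0$. Where $\chi = 1$ and the cosine is below $-1/2$, the Hessian gains at least $(A/2)\tau_0\otimes\tau_0$. For large $A$, \eqref{eq:profile} then holds there for \emph{every} unit $e \perp \nu$. We may therefore assume that \eqref{eq:profile} holds for every such $e$, with a uniform margin, on an open set $U' \subset U$ with $|U'| \geq c|U|$. We still have $|\nabla v - pe_1| < 2p/3$ on $U$.

\emph{Step 2.} Let $\rho \to 0$ and $\ell = \rho^{1/3}$. The constants in $O(\cdot)$ and $o(1)$ may now depend on $v$. Fill a fixed proportion of $U'$ with disjoint closed balls of radius $4\ell$. In each ball, use centered orthonormal coordinates $(s,x')$ such that $e_s$ equals $\nu$ at the center. Around each axis $x' = x_i' \in 5\rho\mathbb{Z}^2$ with $|x'_i| \leq \ell$, set
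$$ v_1 = v + a\rho\, \chi(s/\ell)\, \vartheta(r), \qquad r = |x'-x_i'|/\rho.$$
Here $\chi \in C_c^\infty((-2,2);[0,1])$ equals $1$ on $[-1,1]$. The function $\vartheta$ is smooth and nondecreasing, vanishes for $r \geq 2$, and equals $r^2/2$ plus a constant for $r \leq 1$. With $\omega = \chi\vartheta'/r \geq 0$ and the radial and angular unit vectors $e_r, e_\tau$,
$$ D^2(v_1 - v) = \frac{a}{\rho}\big(\chi\vartheta'' e_r\otimes e_r + \omega\, e_\tau\otimes e_\tau\big) + \frac{a}{\ell}\chi'\vartheta'\,(e_r\otimes e_s + e_s \otimes e_r) + o(1).$$
A nonnegative $F \in C_c^2(\R)$ satisfies $|F'| \lesssim \sqrt F$. Hence $|\chi\vartheta''| + |\chi'\vartheta'| \leq C\sqrt\omega$.

The direction $\nu_1$ of $\nabla v_1$ satisfies $|\nu_1 \cdot e_r| \leq Ca\omega/p + O(\ell)$ and $\nu_1\cdot e_\tau = O(\ell)$. Take the unit vector $e = e_\tau + O(\ell)$ orthogonal to $\nu_1$ and $e_r$. Using $a \ll p$, $\ell^4/\rho \to 0$ and Young's inequality, we get
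$$ D^2(v_1-v)[e] \geq \frac{a\omega}{2\rho} - o(1), \qquad D^2(v_1-v)[\nu_1] \geq -\frac{a\omega}{4\rho} - o(1).$$
The pair $(\nu_1, e)$ is within $O(\omega) + o(1)$ of a pair $(\nu,e')$ with $e' \perp \nu$. So $D^2 v$ contributes to both quantities in \eqref{eq:profile} at least the margin of Step 1, minus $O(\omega) + o(1)$. Since $O(\omega) \leq a\omega/(4\rho)$ for small $\rho$, the function $v_1$ is a profile.

\emph{Step 3.} Place balls $B$ of radius $\rho$ along the axes, with centers $x_B$ spaced by $3\rho$ in the range $|s| \leq \ell/2$. They fill a fixed proportion of $U$. On $B$, the function $v_1 - v$ is quadratic with Hessian $(a/\rho)(I - e_s\otimes e_s)$, and $v$ is within $O(\rho^2)$ of its tangent plane $v_B$ at $x_B$. Therefore
$$ w_B = v_B + (v_1 - v) + \frac{b}{2\rho}|x-x_B|^2 + \frac t8$$
satisfies (b). Let $\beta$ be a smooth radially nonincreasing function supported in $\{|x|<1/2\}$, equal to $1$ on $\{|x| \leq 1/4\}$ and equal to $5/6$ only on a sphere. Set
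$$v_2 = v_1 + 5t - 6t\sum_B \beta\big((x-x_B)/\rho\big).$$
This changes the Hessian on $B$ by at most $Cb/\rho$, and the direction $\nu_2$ of $\nabla v_2$ is within $Ca/p+o(1)$ of $e_s$. For $C_1$ large, \eqref{eq:profile} holds with $e \perp \nu_2, e_s$. Properties (a) and (c) are clear.
\end{proof}

\subsection{Chains.}\label{sec:chains} A \emph{chain of level $k$} consists of profiles $v_0, \dots, v_l$ with $0 \leq l \leq k$ and the following data for each $1 \leq i \leq l$: finitely many disjoint closed balls $B \subset \Omega$ of one radius $\rho_i$, and quadratic polynomials $w_B$. We say that the chain \emph{starts at level} $k-l$, and we put $t_i = b\rho_i$.

Let $M_0 = v_0$, $R_0 = -\infty$ and $E_0 = \Omega$. Outside the balls of index $i$, let $M_i = R_i = v_i$. On such a ball $B$, let
$$ M_i = \max(v_i,\, w_B + 3t_i), \qquad R_i = \max(v_i,\, w_B - t_i,\, R_{i-1}).$$
Let $E_i = E_{i-1} \cap \bigcup B/2$, the union being over the balls of index $i$. We require
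\begin{equation}\label{eq:chain}
\begin{gathered}
 D^2w_B \geq b/\rho_i, \quad |\nabla w_B| \geq p/4, \quad M_{i-1} \leq w_B \quad \text{on } B,\\
 w_B + 3t_i < v_i \quad \text{on the closure of } B \setminus (B/2).
\end{gathered}
\end{equation}
We write $M,R,E$ for $M_l,R_l,E_l$, and note that $v_0 \leq M$ on $E$.

A chain will produce a sum with eigenvalues near $n^2k\varepsilon$ and terms of size at most $e^{nM}$. Up to an error $e^{nR}$, this sum will vanish outside $E$, and on $E$ it will equal a function of size $e^{nv_0}$ with eigenvalue near $n^2(k-l)\varepsilon$. For a finite family of chains we define the envelope
$$\bar v(x) = \max\{v_0(x) : \text{chains with } x \in E\}.$$
A point $x$ is \emph{bad} if this maximum is attained by a chain that starts at a positive level.

\begin{lemma} Let $v$ be a profile, $U \subset \Omega$ open, $k, S \geq 0$ integers and $\delta>0$. There is a finite family of chains of level $k$ such that $\bar v \geq v - \delta$, every chain satisfies $M \leq v + \delta$ and $\sup_\Omega (R - \bar v) < 0$, and the bad points of $U$ have measure at most
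$$ \frac{4}{p^2}\int_U \big(|\nabla v - pe_1|^2 + Ca^2S\big)\,dx + 2^k(1-c)^S|U| + \delta .$$
Here $c, C>0$ are absolute constants.
\end{lemma}

\begin{proof} If $k=0$ or $S=0$, take the single chain with $l=0$ and $v_0=v$. Otherwise we use induction on $S$. The first term accounts for all points of $U$ at which $|\nabla v - pe_1| \geq p/2$, so we discard these points. If nothing remains, the single chain again suffices.

Apply Lemma 1, take $\delta' < t/10$, and put
$$U_1 = U \cap \{v_2 < v_1 + 3\delta'\}, \qquad U_2 = U \cap \{v_1 < v_2 + 3\delta'\}.$$
Apply the induction hypothesis to $(v_1, U_1, k-1, S-1, \delta')$ and to $(v_2,U_2,k,S-1,\delta')$. Call the resulting envelopes $\bar v_1$ and $\bar v_2$. Extend each chain of the first family by the profile $v_2 - t$ and the balls and polynomials of Lemma 1. Then \eqref{eq:chain} follows from (b) and (c). Our family consists of these extended chains together with the second family.

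Its envelope is $\max(\bar v_1, \bar v_2)$ on the balls $B/2$ and $\bar v_2$ elsewhere. Since $\bar v_1 \leq v_1+\delta' \leq \bar v_2$ outside these balls, in fact
$$\bar v = \max(\bar v_1,\bar v_2) \geq v_* - \delta', \qquad \text{where } v_* = \max(v_1,v_2).$$
The new entries in $R$ are $v_2 - t$ and $w_B - t \leq v_1 - t/4$, so $\sup(R - \bar v)<0$. The bounds $\bar v \geq v - \delta$ and $M \leq v+\delta$ follow from (a).

A bad point of $U$ is a bad point of $U_1$ for the first family or a bad point of $U_2$ for the second. As $\delta' \to 0$, the sum of the two inductive bounds tends to
$$ \frac{4}{p^2}\int_U \big(|\nabla v_* - pe_1|^2 + Ca^2(S-1)\big)dx + 2^k(1-c)^{S-1}\Big(|U| - \tfrac12|\{v_1>v_2\}|\Big).$$
The last bracket is at most $(1-c)|U|$ if $c$ is half the constant in (c). Since $v_* - v - 5t$ has compact support in $U$,
$$ \int_U |\nabla v_* - pe_1|^2 = \int_U |\nabla v - pe_1|^2 + \int_U |\nabla(v_*-v)|^2 - 2\int_U (v_* - v - 5t)\,\Delta v.$$
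By (a), the second integral is at most $Ca^2|U|$ and the third is as small as we like. This closes the induction.
\end{proof}

We apply Lemma 2 with $v = px_1 + p^2|x|^2$, $U = \Omega$, $k=K$, $\delta=p$, and with $S \lesssim K$ such that $2^K(1-c)^S \leq p$. Since $a^2S/p^2 \lesssim p$, we obtain a family of chains with
\begin{equation}\label{eq:family}
 \bar v \geq -8p, \qquad M \leq 8p, \qquad \sup_\Omega(R - \bar v) < 0, \qquad |\{\text{bad points}\}| \lesssim p.
\end{equation}
This family is fixed from now on.

\subsection{Auxiliary variables.}\label{sec:fibre} Let $\gamma>0$ be sufficiently small in terms of everything fixed so far, and let $n \to \infty$ through the integers. Put
$$ h = \frac{1}{n\lceil e^{\gamma n}\rceil}, \qquad \eta = h^J, \qquad N = n/h.$$
Our functions depend on $x \in \Omega$, $y \in \T^2$ and $Z = (Z',Z'') \in \T^3\times\T^2$. We write $u \preceq G$ if, for every $\delta>0$ and every partial derivative $\partial$ of order $\geq 0$, we have $|\partial u| \leq e^{\delta n}G$ for large $n$, uniformly in any further indices. Factors $e^{o(n)}$ are thus ignored.

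On $\T^2$, with its probability measure, let $\be_k = e^{ik\cdot y}$ and
$$ H = -\Delta_y + W, \qquad W = \eta\sum_{\kappa\in\mathcal K} \be_\kappa, \qquad \mathcal K = \{\kappa \in 10n^3\mathbb{Z}^2 : n^{10} \leq |\kappa| \leq 2n^{10}\}.$$
We want to solve $\cL_z u = 0$ for many values of $z$ and one potential $V(x,y,Z)$, where
\begin{gather*}
 \cL_z = L_z + h\cD - V, \qquad L_z = \Delta_x - n^{-2}H + n^2z,\\
 \cD = 2\nabla_{Z'}\cdot\nabla_x + 2n^{-1}\nabla_{Z''}\cdot\nabla_y + h\Delta_Z - hV_0(Z).
\end{gather*}
Under the substitution $x = Z'/h$, $y = Z''/(hn)$, the operator $\cL_z$ becomes
\begin{equation}\label{eq:subst}
 h^2\big(\Delta - V_0 - h^{-2}(n^{-2}W + V) + N^2z\big).
\end{equation}

The purpose of $W$ is to let multiplication operators imitate arbitrary symmetric matrices. Let $q = \lceil n^{2/3}\rceil$. Let $\Pi_0$ and $\Pi$ be the spectral projections of $H$ for the eigenvalues below $q^2 + 1/2$ and $n^6+1/2$, respectively. Both preserve bounds $u \preceq G(x)$.

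\begin{lemma} For every real symmetric operator $A$ on $\ran\Pi$ there is a real trigonometric polynomial $Y[A]$, linear in $A$, such that
$$ \Pi\, Y[A]\, \Pi_0 = A\Pi_0, \qquad Y[A] \preceq \eta^{-1}\|A\|.$$
Moreover, $\|(1-\Pi)\nabla_y\Pi\| \leq n^C\eta$ and $\|(\Pi-\Pi_0)\nabla_y\Pi_0\| \leq n^C\eta^2$.
\end{lemma}

\begin{proof} For $|k| \leq n^3$, let $\psi_k$ be the projection of $\be_k$ onto the eigenspaces of $H$ with eigenvalue within $1/2$ of $|k|^2$. Since $\eta$ is exponentially small, first-order perturbation theory gives, in any fixed Sobolev norm,
$$ \psi_k = \be_k - \eta\sum_{\kappa\in\mathcal K} \frac{\be_{k+\kappa}}{|\kappa|^2 + 2\kappa\cdot k} + O(n^C\eta^2).$$
These functions form an almost orthonormal basis of $\ran\Pi$, and those with $|k| \leq q$ span $\ran\Pi_0$. As $\Pi\be_{k+\kappa} = O(n^C\eta)$, the function $\nabla\psi_k - ik\psi_k$ is $O(n^C\eta)$ and its image under $\Pi$ is $O(n^C\eta^2)$. This proves the last two estimates.

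Put $\kappa^* = \kappa/|\kappa|^2$. For $\sigma \in \mathbb{Z}^2$ with $|\sigma| \leq 2n^3$, the spacing of $\mathcal K$ gives
\begin{equation}\label{eq:products}
 \int \be_{-\sigma-\kappa}\,\psi_k\psi_l = -\frac{\eta}{|\kappa|^2}\,\delta_{\sigma,k+l}\left(\frac{1}{1+2\kappa^*\cdot k} + \frac{1}{1+2\kappa^*\cdot l}\right) + O(n^C\eta^2).
\end{equation}
We have to prescribe $\int Y\psi_k\psi_l = A_{kl}$ for $|k| \leq q$ and $|l| \leq n^3$, where $A_{kl} = A_{lk}$ whenever both are defined. Suppose that $|A_{kl}| \leq 1$.

For each $\sigma$, choose a polynomial $P_\sigma$ on $\R^2$ with $P_\sigma(k) = P_\sigma(l) = A_{kl}/2$ for all such pairs with $k+l = \sigma$. The nodes lie in a product of two sets, each consisting of at most $4q+2$ integers of size at most $n^3$. Lagrange interpolation gives $P_\sigma$ of degree at most $D = 8q+2$, with coefficients at most $(Cn^3)^D$.

The points $n^{10}\kappa^*$ form a $Cn^{-7}$-net of the annulus $\{1/2 \leq |\xi| \leq 1\}$. Apply Markov's inequality on a square in this annulus. It shows that the coefficients of a polynomial of degree $2D$ are at most $C^D$ times its maximum on the net. By duality, we can prescribe all moments of order at most $2D$ of a measure $\sum_\kappa m_{\sigma\kappa}\delta_{n^{10}\kappa^*}$, with total variation at most $C^D$ times the largest moment. We choose the moments so that
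$$\sum_\kappa \frac{m_{\sigma\kappa}}{1+2\kappa^*\cdot k}$$
has Taylor polynomial $P_\sigma(k)$ to order $2D$. Then $\sum_\kappa |m_{\sigma\kappa}| \leq (Cn^{13})^D = e^{o(n)}$. For $|k| \leq n^3$, the Taylor remainder is at most $(Cn^{13})^D(2n^{-7})^{2D} = o(1)$.

By \eqref{eq:products}, the function $Y = -\eta^{-1}\sum_{\sigma,\kappa} m_{\sigma\kappa}|\kappa|^2\be_{-\sigma-\kappa}$ has the prescribed matrix elements up to $o(1)$. All choices can be made linearly, so a Neumann series removes this error. Finally, take the real part.
\end{proof}

\subsection{Localized waves.}\label{sec:waves} Let $v$ be a profile, $z \in [0,2]$ and $x_0 \in \overline\Omega$. All bounds in this subsection are uniform in $z$ and $x_0$.

\begin{lemma} There is a function $\varphi$, holomorphic in a ball of fixed radius about $x_0$ and smooth in $z$, such that $|\nabla\varphi(x_0)|^2 = z + 2|\nabla v(x_0)|^2$ and, for real $x$,
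$$-C|x-x_0|^2 \leq \operatorname{Re}\varphi - v \leq -c|x-x_0|^2 .$$
For each real normalized eigenfunction $\psi \in \ran\Pi_0$ of $H$ and $s=0,1,2$, there is a wave
$$u = \chi(x)\, e^{n\varphi(x)}\big(\alpha_s(x)\psi(y) + r\big), \qquad r \preceq h,$$
with values in $\ran\Pi_0$, such that $(L_z + h\Pi_0\cD)u \preceq h\eta^2e^{nv}$. Here $\chi$ is a fixed cutoff equal to $1$ near $x_0$, and $\alpha_s = \alpha_s^0 + O(1/n)$ in $C^1$. The functions $\alpha_s^0$ do not depend on $\psi$. At $x_0$ we have $\alpha^0_0 = 1$ and $\alpha^0_1 = \alpha^0_2 = 0$, and $\nabla\alpha^0_1, \nabla\alpha^0_2$ span the bilinear annihilator of $\nabla\varphi$.
\end{lemma}

\begin{proof} Take $e$ from \eqref{eq:profile} at $x_0$. Put $\xi_1 = \nabla v(x_0)$, $\xi_2 = (z+|\xi_1|^2)^{1/2}e$ and $\xi = \xi_1+i\xi_2$, so that $\xi\cdot\xi=-z$. By \eqref{eq:profile}, there is $\mu>0$ such that $A_1 = D^2v(x_0) - \mu I$ satisfies $A_1[\xi_1] + A_1[\xi_2] = 0$. This is the compatibility condition for a real symmetric $A_2$ with $A_2\xi_2 = A_1\xi_1$ and $A_2\xi_1 = -A_1\xi_2$. The matrix $A = A_1+iA_2$ then satisfies $A\xi=0$.

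Solve $\nabla\varphi\cdot\nabla\varphi = -z$ by the Cauchy--Kovalevskaya theorem, with $\nabla\varphi(x_0)=\xi$ and with data $v(x_0) + \xi\cdot(x-x_0) + \frac12A[x-x_0]$ on the plane through $x_0$ orthogonal to $\xi_1$. Since $D^2\varphi(x_0)\xi = 0$, we get $D^2\varphi(x_0) = A$. The bounds on $\operatorname{Re}\varphi$ follow.

On $\ran\Pi_0$ we have $e^{-n\varphi}L_ze^{n\varphi} = n\mathcal T + \mathcal M$. Here $\mathcal T = 2\nabla\varphi\cdot\nabla + \Delta\varphi$, and $\mathcal M = \Delta_x - n^{-2}H$ has bounded coefficients. Let $\mathcal T\alpha_s^0 = 0$, with data $1$ and two linear coordinates on the same plane. These functions have the stated properties at $x_0$.

After a holomorphic change of coordinates and an integrating factor, $\mathcal T = \partial_{\zeta_1}$. Let $\mathcal T^{-1}$ be integration from $\zeta_1=0$, and put $\varrho = r_0 - |\zeta_1| - |\zeta'|$ for a small $r_0$. By Cauchy's estimates, $|F| \leq \varrho^{-k}$ implies $|\mathcal T^{-1}\mathcal MF| \leq C(k+1)\varrho^{-k-1}$. So $(\mathcal T^{-1}\mathcal M)^k$ is bounded by $C^kk!$ on a smaller domain. Applying
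$$\sum_{k \leq cn} (-n^{-1}\mathcal T^{-1}\mathcal M)^k$$
to $\alpha_s^0\psi$ gives $\alpha_s\psi$, which solves the homogeneous equation with error $O(e^{-c'n})$.

Applied to $n^{-1}\mathcal T^{-1}F$, the same sum solves the equation with a holomorphic right side $F$, with relative error $O(e^{-c'n})$. We use it $2J$ times, on shrinking domains, to remove the terms caused by $h\Pi_0\cD$. The remaining error, including that of the cutoff, is $\preceq (e^{-c''n} + h^{2J+1})e^{nv}$. The constant $c''$ does not depend on $\gamma$, so the first term is the smaller one for small $\gamma$.
\end{proof}

\subsection{Shifting the frequency.} Let $B$ be a ball of a chain, with data $w, \rho, t$. Fix a smaller concentric ball $B'$ that contains $B/2$ in its interior. Let $m = \lceil tn\rceil$, and let $z_1<\dots<z_m$ have spacing $\varepsilon/m$ and satisfy $|z_j - z_0| \leq 2\varepsilon$. Fix an integer $I \geq 1$.

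\begin{lemma} To real $V \preceq h$ and $u \preceq e^{nw}$ on $B$ one can assign real functions $u_1,\dots,u_m$ such that, on $B'$:
\begin{enumerate}
\item[(a)] $u_j \preceq e^{n(w+3t)}$ and $u - \sum_j u_j \preceq e^{n(w-t)}$;
\item[(b)] if $\cL_{z_0}u \preceq h^Ie^{nw}$, then $\cL_{z_j}u_j \preceq h^Ie^{n(w+3t)}$;
\item[(c)] if $V$ changes by $\preceq\tau\leq h$ and $u$ changes by $\preceq\tau e^{nw}$, then $u_j$ changes by $\preceq\tau e^{n(w+3t)}$.
\end{enumerate}
\end{lemma}

\begin{proof} We first solve the system
\begin{equation}\label{eq:system}
 -n^{-2}\cL_{z_k}\,g_k = g_{k-1} \quad (1 \leq k \leq m), \qquad g_0 = u,
\end{equation}
by H\"ormander's duality method. Put $s_k = 10\varepsilon\sqrt{k/m}$ and $G_k = s_1\cdots s_ke^{-nw}g_k$. Without the term $h\cD - V$, the system reads $(P - \mathsf T)G = (s_1e^{-nw}u,0,\dots,0)$. Here $P = -n^{-2}e^{-nw}L_0e^{nw}$, and $\mathsf T$ is the matrix with diagonal $z_1,\dots,z_m$ and subdiagonal $s_2,\dots,s_m$.

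The symmetric part of $P$ is $-n^{-2}\Delta_x - |\nabla w|^2 + n^{-4}H$, and its antisymmetric part is $-n^{-1}(2\nabla w\cdot\nabla_x + \Delta w)$. As $w$ is quadratic, \eqref{eq:chain} gives
$$ [P,P^*] = \frac8n\Big(-n^{-2}\operatorname{div}_x(D^2w\,\nabla_x) + D^2w[\nabla w]\Big) \geq \frac{bp^2}{2\rho n}$$
on functions compactly supported in the interior of $B\times \T^2$. The matrix $[\mathsf T,\mathsf T^*]$ is tridiagonal. Its diagonal entries are at least $-200\varepsilon^2/m$, and its other entries have size at most $10\varepsilon^2/m$. Hence
$$[\mathsf T,\mathsf T^*] \geq -\frac{220\varepsilon^2}{m} \geq -\frac{bp^2}{4\rho n}.$$
So $Q = P - \mathsf T$ satisfies $\|Q^*G\|^2 \geq \langle [Q,Q^*]G,G\rangle \geq bp^2\|G\|^2/(4\rho n)$ for compactly supported $G$. By duality, $Q$ has a real linear right inverse $Q^{-1}$ on $L^2(B\times\T^2;\R^m)$ of norm $O(\sqrt n)$.

Interior elliptic estimates lose only powers of $n$, and $Q^{-1}$ commutes with $\partial_Z$. The omitted term $X = n^{-2}e^{-nw}(V - h\cD)e^{nw}$ has coefficients $\preceq h$. Let $\zeta$ be a cutoff in the interior of $B$, equal to $1$ near $B'$. Define $G$ by applying $\sum_{i<I}(-Q^{-1}\zeta X)^iQ^{-1}\zeta$ to the right side. Then $G \preceq 1$ on $B'$, and $G$ solves the full system there with error $\preceq h^I$. It is linear in $u$ and polynomial in $V$, so the changes in (c) change $G$ by $\preceq\tau$.

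Let $\ell_j$ be the Lagrange polynomials for the nodes $z_1,\dots,z_m$, and set
$$ \Theta(z) = \sum_{k=0}^m (z-z_0)\cdots(z-z_{k-1})\,g_k, \qquad u_j = \ell_j(z_0)\,\Theta(z_j).$$
We have
$$ \frac{(2\varepsilon)^k}{s_1\cdots s_k} = \sqrt{\frac{(m/25)^k}{k!}} \leq e^{m/50}, \qquad |\ell_j(z_0)| \leq \frac{(2m)^{m-1}}{(j-1)!\,(m-j)!} \leq (4e)^m.$$
This gives (c) and the first bound in (a). By \eqref{eq:system}, the sum $\cL_{z_j}\Theta(z_j)$ telescopes. Only $\cL_{z_0}u$ and the errors in \eqref{eq:system} remain, which gives (b). Finally, $\Theta$ has degree $m$, leading coefficient $g_m$ and value $u$ at $z_0$. Therefore
$$u - \sum_j u_j = g_m\prod_{j=1}^m(z_0-z_j) \preceq (e/25)^{m/2}e^{nw} \leq e^{n(w-t)}. \qedhere$$
\end{proof}

\subsection{One potential for all chains.}\label{sec:correct}

\begin{lemma} There is a real $V \preceq \eta$ with the following property. To each chain, starting at level $k_0$ say, belong $O(\log^3n)$ real functions $F_0$ such that, with an absolute constant $C$,
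\begin{equation}\label{eq:start}
 \sum F_0^2 = e^{2nv_0 + o(n)}, \qquad \sum|\nabla_{x,y,Z}F_0|^2 \leq Cn^2(k_0\varepsilon+p^2)\sum F_0^2 .
\end{equation}
To each $F_0$ belongs a sum $F = \sum_j u_j$ of $O(n)$ real functions, with $z_j \in [1,1+\varepsilon]$, such that
$$ u_j \preceq e^{nM}, \qquad \cL_{z_j}u_j \preceq e^{n(M-2)}, \qquad F - F_0 \preceq e^{nR} \text{ on } E, \qquad F \preceq e^{nR} \text{ off } E.$$
\end{lemma}

\begin{proof} \emph{Step 1: the unknowns.} Fix a $(1/\log n)$-net of $O(\log^3n)$ centers in $\overline\Omega$. Take two copies of each chain for each center. To the profile $v_0$ of a copy attach one number $z \in [k_0\varepsilon,(k_0+1)\varepsilon]$. To its profile $v_i$, $i \geq 1$, attach $m = \lceil t_in\rceil$ numbers with spacing $\varepsilon/m$ in $[(k_0+i)\varepsilon,(k_0+i+1)\varepsilon]$.

There are $O(n\log^3n)$ numbers in total. Choosing the translates one after another, we can make them $n^{-4}$-separated, with those attached to the $v_0$ of one chain within $n^{-2}$ of each other. We label them $z_j$. We write $v^j$ for the corresponding profile, and $L_j, \cL_j$ for $L_{z_j},\cL_{z_j}$.

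The unknowns are $V$ and one real function $\Psi_j \preceq e^{nv^j}$ for each $j$. They determine functions $u_j$ recursively along each copy of a chain. At the start, $u_j = \Psi_j =: F_0$. Afterwards,
$$ u_j = \Psi_j + \sum_B \chi_B\,u_{j,B}.$$
Here $\chi_B$ is a cutoff in $B'$ equal to $1$ near $B/2$. The function $u_{j,B}$ is the sum of the $j$-th outputs of Lemma 5, applied with $I = \lceil 2/\gamma\rceil$ to each function attached to the preceding profile. By \eqref{eq:chain} and induction on $i$, the functions attached to $v_i$ are $\preceq e^{nM_i}$. Likewise, their sum differs from $F_0$ on $E_i$, and from $0$ off $E_i$, by $\preceq e^{nR_i}$. Moreover,
$$ \cL_ju_j = \cE_j + \sum_B\chi_B\,\cL_ju_{j,B}, \qquad \cE_j = \cL_j\Psi_j + S_j, \qquad S_j = \sum_B[L_j+h\cD,\chi_B]u_{j,B}.$$
By Lemma 5(b), it suffices to achieve \eqref{eq:start} and $\cE_j \preceq h^Ie^{nv^j}$ for all $j$.

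The last condition in \eqref{eq:chain} gives $S_j \preceq e^{-cn}e^{nv^j}$, with $c>0$ independent of $\gamma$. For small $\gamma$, this and Lemma 5(c) yield
\begin{equation}\label{eq:source}
 S_j \preceq h\eta^2e^{nv^j}, \qquad \delta S_j \preceq h\eta^2\tau e^{nv^j}.
\end{equation}
Here $\delta S_j$ is the change in $S_j$ when $V$ changes by $\preceq\tau \leq h$ and each $\Psi_i$ changes by $\preceq\tau e^{nv^i}$.

\emph{Step 2: the initial guess.} For each $j$ and each center, take six waves from Lemma 4 for $v^j$ and $z_j$, two for each $s = 0,1,2$. Use the real part of the first wave of each pair and the imaginary part of the second. Every wave, over all $j$ and all centers, gets its own member $\psi$ of an orthonormal eigenbasis of $\ran\Pi_0$, different from the ground state $\psi_0$. This is possible because $n\log^6n = o(q^2)$. Let $\Psi_j^0$ be $e^{-\sqrt n}$ times the sum of these functions over all centers.

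If $j$ is at the start of a chain, its copy was associated with a center. We add to $\Psi_j^0$ the wave at that center with $s=0$ and $\psi=\psi_0$, taking its real part for one copy and its imaginary part for the other.

The resulting starting functions satisfy \eqref{eq:start}. To see this, note that $\psi_0 = 1+O(n^C\eta)$, and that the phases $n\varphi$ of the different copies agree up to $O(1/n)$. The nearest center gives $|e^{n\varphi}| = e^{nv_0+o(n)}$. Centers at a fixed distance contribute exponentially less, and the terms with the factor $e^{-\sqrt n}$ are negligible. So, up to constant factors, $\sum F_0^2$ is the sum of $|e^{n\varphi}|^2$ over the centers within $o(1)$ of $x$. At these centers $|\nabla\varphi|^2 \lesssim k_0\varepsilon+p^2$. The bounds \eqref{eq:start} survive any change $\preceq he^{nv_0}$.

We next claim that, at every $(x,Z)$,
\begin{equation}\label{eq:indep}
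\begin{gathered}
\text{the vectors } e^{-nv^j}\Psi_j^0,\ e^{-nv^j}\partial_{x_l}\Psi_j^0 \in \ran\Pi_0 \quad (\text{all } j,\ l=1,2,3)\\
\text{have least singular value at least } e^{-o(n)}.
\end{gathered}
\end{equation}
Up to terms $\preceq h$, the eigenfunctions $\psi \neq \psi_0$ used for $j$ occur in no other $\Psi_i^0$. So it suffices to consider one $j$ and the six waves at the center nearest to $x$. For a real unit vector $(\beta_0,\beta) \in \R^4$, put $\Lambda = \beta_0 + n\beta\cdot\nabla\varphi(x)$. Then
$$ (\beta_0 + \beta\cdot\nabla)(e^{n\varphi}\alpha_s) = e^{n\varphi}\big(\Lambda\alpha^0_s + \beta\cdot\nabla\alpha^0_s + o(|\Lambda|+|\beta|)\big),$$
where $\alpha_s^0$ and $\nabla \alpha_s^0$ are evaluated at the center. A nonzero real vector is not a complex multiple of $\nabla\varphi$. By Lemma 4, one of the three brackets is therefore $\gtrsim |\Lambda|+|\beta| \gtrsim 1/n$. The real part for the first wave of that pair, or the imaginary part for the second, is then at least $e^{nv^j-o(n)}$. This proves \eqref{eq:indep}.

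\emph{Step 3: the correction.} We say that the errors have \emph{size} $\tau$ if, for all $j$,
$$ \Pi\cE_j \preceq \tau e^{nv^j}, \qquad \cE_j \preceq \eta^{-1}\tau e^{nv^j}.$$
For $V=0$ and $\Psi_j = \Psi_j^0$, they have size $h\eta^2$ by Lemma 4, \eqref{eq:source} and the last two estimates of Lemma 3. Suppose now that
$$V \preceq h\eta, \qquad \Psi_j - \Psi_j^0 \preceq h\eta e^{nv^j},$$
and that the errors have size $\tau \leq h\eta^2$. We will reduce the size to $h\tau$ and keep these two bounds. A fixed number of repetitions then proves the lemma.

We would like a symmetric operator $A(x,Z)$ with $A\Psi^0_j = \Pi\cE_j$ for all $j$. The obstruction is
$$D_{ij} = \langle\Psi_i^0,\cE_j\rangle - \langle\Psi_j^0,\cE_i\rangle,$$
where the inner products are taken in $L^2(\T^2)$. We remove it first. Put
$$G_{ii}=0, \qquad G_{ij} = G_{ji} = -\frac{D_{ij}}{2n^2(z_j-z_i)} \preceq \tau e^{n(v^i+v^j)}.$$
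By \eqref{eq:indep}, there are $r_j' \preceq \tau e^{nv^j}$ with values in $\ran\Pi_0$ such that, for all $i$,
$$ \langle\Psi_i^0,r_j'\rangle = G_{ij}, \qquad \langle\nabla_x\Psi_i^0,r_j'\rangle = \tfrac12\nabla_xG_{ij}.$$
These relations give $\langle\Psi_i^0,\nabla_xr_j'\rangle = \langle\nabla_x\Psi_i^0,r_j'\rangle$. Taking the divergence, we obtain
$$ \langle\Psi_i^0,L_jr_j'\rangle = \langle L_i\Psi_i^0,r_j'\rangle + n^2(z_j-z_i)G_{ij}.$$
Since $L_i\Psi_i^0 \preceq he^{nv^i}$, the functions $\cE_j' = \Pi\cE_j + L_jr_j'$ satisfy
$$\langle\Psi_i^0,\cE'_j\rangle - \langle\Psi_j^0,\cE'_i\rangle \preceq h\tau e^{n(v^i+v^j)}.$$

Let $\mathsf P$ and $\mathsf E$ be the matrices with columns $e^{-nv^j}\Psi_j^0$ and $e^{-nv^j}\cE_j'$. Put $\mathsf P^+ = (\mathsf P^*\mathsf P)^{-1}\mathsf P^*$, which is $\preceq 1$ by \eqref{eq:indep}. The operator
$$ A = \mathsf E\mathsf P^+ + (\mathsf E\mathsf P^+)^* - \tfrac12(\mathsf P^+)^*(\mathsf P^*\mathsf E + \mathsf E^*\mathsf P)\mathsf P^+ \preceq \tau$$
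is symmetric, and $A\mathsf P - \mathsf E = \frac12(\mathsf P^+)^*(\mathsf E^*\mathsf P - \mathsf P^*\mathsf E) \preceq h\tau$. Set $\delta V = Y[A] \preceq \eta^{-1}\tau$.

On $\ran(1-\Pi)$ we have $n^{-2}H \geq n^4$, so $-e^{-nv^j}L_je^{nv^j}$ is coercive there. We extend the normalized right side from $\Omega$ to $\R^3$ by a fixed extension operator, and modify $v^j$ off $\overline\Omega$ so that it has bounded derivatives. We then obtain $r_j'' \preceq \eta^{-1}\tau e^{nv^j}$, with values in $\ran(1-\Pi)$, such that
$$ L_jr_j'' = (1-\Pi)(\delta V\,\Psi_j^0 - \cE_j) \qquad \text{on } \Omega.$$

Replace $V$ by $V+\delta V$ and $\Psi_j$ by $\Psi_j+r_j$, where $r_j = r_j'+r_j''$. The two assumed bounds persist because $\eta^{-1}\tau \leq h\eta$. The new error is
$$ (\cE_j' - A\Psi_j^0) + h\cD r_j - (V+\delta V)r_j - \delta V(\Psi_j - \Psi_j^0) + \delta S_j.$$
Every term except $h\cD r_j''$ is $\preceq h\tau e^{nv^j}$. That term is $\preceq h\eta^{-1}\tau e^{nv^j}$. Its image under $\Pi$ gains a factor $\eta$, by the adjoint of the estimate for $(1-\Pi)\nabla_y\Pi$ in Lemma 3. So the new errors have size $h\tau$.
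\end{proof}

\subsection{Returning to the torus.}\label{sec:torus} The cube $\mathcal Q = [-\pi,\pi]^3$ lies in $\Omega$. For $Z \in \T^5$, put $x = Z'/h$, reduced modulo $2\pi$ to $\mathcal Q$, and $y = Z''/(hn)$. This is well defined since $1/(hn)$ is an integer. Let $\Gamma_s \subset \T^5$ be the set where $\operatorname{dist}(x,\partial\mathcal Q) \geq s$. Let $\zeta(x)$ be a cutoff in the interior of $\mathcal Q$, equal to $1$ near $\Gamma_\theta$. We define
$$ \cV = V_0 + h^{-2}(n^{-2}W + \zeta V), \qquad \bH = -\Delta + \cV \quad \text{on } \T^5.$$
Each derivative costs a factor $h^{-1}e^{o(n)}$, so $\|\cV - V_0\|_{C^{J-3}} \leq he^{o(n)} \to 0$. In particular, $\bH>0$ and $\|u\|_{C^1} \lesssim \|\bH^2u\|_{L^2}$ uniformly in $n$. Since $\gamma$ is small, the bounded powers of $N$ occurring below are at most $e^{pn}$.

Take a sum $F = \sum u_j$ from Lemma 6, and regard $U_j = \zeta u_j$ as a function on $\T^5$. By \eqref{eq:subst}, we have $(\bH - N^2z_j)U_j = O(e^{-n/2})$ in $C^4(\Gamma_\theta)$. Split this error into a part that is small on all of $\T^5$ and a part that vanishes on $\Gamma_{2\theta}$. Duhamel's formula and finite speed of propagation give
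$$ \cos\big(s\sqrt{\bH}/N\big)U_j = \cos(s\sqrt{z_j})\,U_j + O(e^{-n/3}) \quad \text{in } C^1(\Gamma_{3\theta}), \qquad |s| \leq \theta n.$$
We apply the multiplier
$$ \Phi(\lambda) = \sum_\pm e^{-n(\sqrt\lambda/N \pm 1)^2} = \frac{1}{\sqrt{\pi n}}\int_\R e^{-s^2/4n}\cos (s)\cos\big(s\sqrt\lambda/N\big)\,ds .$$
Let $\widetilde F$ be the spectral projection of $\sum_j\Phi(N^2z_j)^{-1}\Phi(\bH)U_j$ onto $\{|\sqrt\lambda/N-1| \leq \theta\}$. We have $\Phi(N^2z_j) \geq e^{-\varepsilon^2n}$ and $p = \theta^3$. The range $|s|>\theta n$ and the discarded part of the spectrum each come with a factor $O(e^{-\theta^2n/4})$. Hence
\begin{equation}\label{eq:filter}
 \|\widetilde F - F\|_{C^1(\Gamma_{3\theta})} \leq e^{-20pn}, \qquad \|\widetilde F\|_{C^1(\T^5)} \leq e^{11pn}.
\end{equation}

We do not control the zeros of $\widetilde F$ outside $\Gamma_{3\theta}$, so we cover that region with a larger function. Let $T = n/N^2$, $\omega = e^{20pn}\mathbf 1_{\T^5\setminus\Gamma_{4\theta}}$ and $G = e^{-T\bH}\omega$. By the maximum principle,
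$$\tfrac12e^{T\Delta}\omega \leq G \leq e^{T\Delta}\omega.$$
Since $(\theta h)^2/(4T) = \theta^2n/4$, we get $G \geq e^{20pn}/4$ off $\Gamma_{3\theta}$ and $G \leq e^{-20pn}$ on $\Gamma_{5\theta}$. Splitting the Gaussian kernel at distance $2\sqrt{ns}$ gives
$$|\nabla e^{s\Delta}u| \leq \sqrt{n/s}\,\big(e^{s\Delta}|u| + e^{-n/2}\|u\|_{L^\infty}\big).$$
Duhamel's formula then yields $|\nabla G| \lesssim N(G + e^{-n/3})$.

The projection $\widetilde G$ of $G$ onto $\{\lambda \leq \theta N^2\}$ differs from $G$ by $O(e^{-\theta n/2})$ in $C^1$. Therefore
\begin{equation}\label{eq:cover}
\begin{gathered}
 \widetilde G \gtrsim e^{20pn} \text{ off } \Gamma_{3\theta}, \qquad |\widetilde G| \lesssim e^{-20pn} \text{ on } \Gamma_{5\theta},\\
 |\nabla\widetilde G| \lesssim N\big(|\widetilde G| + e^{-20pn}\big) \text{ everywhere}.
\end{gathered}
\end{equation}

\subsection{Measuring the zero set.}\label{sec:zeros} Let $s$ be the sixth coordinate on $\T^6$. Let $\{f_i\}$ consist of all the functions $\widetilde F$, together with $\widetilde G\cos Ns$ and $\widetilde G\sin Ns$. Since $N$ is an integer, each $f_i$ has its spectrum in the interval in \eqref{eq:goal}. Put
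$$ \sigma^2 = \sum_i f_i^2, \qquad \sigma_1^2 = \sum_i|\nabla f_i|^2.$$

Off $\Gamma_{3\theta}$, the function $\widetilde G$ dominates by \eqref{eq:filter} and \eqref{eq:cover}. On $\Gamma_{3\theta}$, the functions $F_0$ of the chains with $x \in E$ have $\sum F_0^2 = e^{2n\bar v+o(n)}$. By \eqref{eq:family}, this is exponentially larger than the squares of the errors $e^{nR}$ and $e^{-20pn}$. Gradients on the torus are at most a constant times $h^{-1}|\nabla_{x,y,Z}|$. So \eqref{eq:start} and \eqref{eq:cover} show that $\sigma>0$ and $\sigma_1/\sigma \lesssim N$ everywhere.

Now fix $x\in \mathcal Q$ that is not bad and has distance at least $5\theta$ from $\partial\mathcal Q$. As $n\to\infty$, the function $\widetilde G$ and all chains starting at a positive level become negligible at $x$. Then \eqref{eq:start} with $k_0=0$ gives $\limsup \sigma_1/(N\sigma) \lesssim p$, uniformly in the other variables. By \eqref{eq:family} and dominated convergence, for large $n$,
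$$ \int_{\T^6}\frac{\sigma_1}{\sigma} \lesssim N\big(p + |\{\text{bad points}\}| + \theta\big) \lesssim \theta N,$$
with absolute constants.

Finally, let $f = \sum\xi_if_i$ with independent standard Gaussians $\xi_i$. Since $\sigma>0$, Sard's theorem shows that $0$ is almost surely a regular value of $f$. At each point, $f$ has density at most $1/\sigma$, and $\mathbb E\big(|\nabla f| \,\big|\, f=r\big) \leq \sigma_1(1+|r|/\sigma)$. The coarea formula and Fatou's lemma give
$$ \mathbb E\,\cH^5\{f=0\} \leq \liminf_{r\to0}\frac{1}{2r}\int_{\T^6}\mathbb E\big(|\nabla f|\,\mathbf 1_{|f|<r}\big) \leq \int_{\T^6}\frac{\sigma_1}{\sigma} \lesssim \theta N.$$
Some choice of the $\xi_i$ therefore satisfies \eqref{eq:goal}. This proves Theorem 2. \qed

\section{Proof of Theorem 1}

\begin{proof} Take $\cV$ from Theorem 2, close to $0$ in $C^\infty$. Let $\varrho>0$ be the ground state of $-\Delta+\cV$ on $\T^6$, with eigenvalue $E_0$ and mean value $1$. Then $\varrho$ is close to $1$ in $C^\infty$. On $\T^d = \T^6\times\T\times\T^{d-7}$ consider the metric
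$$ g = g_{\T^6} + \varrho^4\,d\tau^2 + g_{\T^{d-7}}.$$
For a function $f$ on $\T^6$,
$$ -\Delta_g(f/\varrho) = -\varrho^{-2}\operatorname{div}\big(\varrho^2\nabla(f/\varrho)\big) = \varrho^{-1}(-\Delta+\cV-E_0)f.$$
So division by $\varrho$ sends eigenfunctions of $-\Delta+\cV$ to eigenfunctions of $-\Delta_g$, and it shifts all eigenvalues by the constant $-E_0$. The zero set of $f/\varrho$ is $\{f=0\}\times\T^{d-6}$, and its measure is at most a fixed multiple of $\cH^5\{f=0\}$.
\end{proof}

\section{Proof of the Proposition}

\begin{proof} Let $P_1,\dots,P_r$ be an orthonormal basis, in $L^2(|f|\,dx)$, of the real trigonometric polynomials with frequencies at most $\sqrt\lambda/4$. Then $r \gtrsim \lambda^{d/2}$. The function $F = f\sum_i P_i^2$ has the same zeros as $f$, has no eigenvalues below $\lambda/4$, and satisfies $\|F\|_{L^1} = r$. By Nikolskii's inequality for the trigonometric polynomials $fP^2$,
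$$ |F(x)| = \sup_P \frac{|f(x)|P(x)^2}{\|fP^2\|_{L^1}} \lesssim_d \lambda^{d/2}.$$
Now apply \eqref{eq:known} to $F$.
\end{proof}

\section{Further Remarks}
\subsection{Lower dimensions.} Our argument does not decide the cases $2 \leq d \leq 6$. Three dimensions carry the profiles, two are used to correct many waves at once, one carries the covering wave, and one turns the potential into a metric. We do not expect all of them to be necessary.

\subsection{Rates.} We obtain no rate for $\delta_j \to 0$. It would be interesting to know whether the zero set can be smaller than $\sqrt\lambda$ by a power of $\lambda$. It would also be interesting to know how narrow the window must be for Logunov's bound to hold. We do not know the answer even for spectral clusters, where all frequencies lie in $[\sqrt\lambda,\sqrt\lambda+1]$.

\end{document}
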